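\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\WA}{\widehat{\mathcal{W}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MGp}{\widehat{\mathcal{G}}^{\mathrm{par}}}
\newcommand{\MGper}{\widehat{\mathcal{G}}^{\mathrm{per}}}
\newcommand{\MGst}{\widehat{\mathcal{G}}^{\mathrm{stab}}}
\newcommand{\BMP}{\mathscr{B}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\rk}{\underline{rk}}
\DeclareMathOperator{\res}{res}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
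\numberwithin{equation}{section}

\begin{document}
\title{On the restriction of Braden--MacPherson sheaves to the stable moment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanini's categorical form of Lusztig's stabilisation theorem asserts that, under the GKM condition, restriction from the parabolic to the stable moment graph preserves indecomposable Braden--MacPherson sheaves. We show that this is false in every characteristic $p\geq5$, and give a short proof of a corrected statement. The restriction is always a Braden--MacPherson sheaf. It is indecomposable in characteristic zero and, for a given interval, in all but finitely many characteristics.
\end{abstract}
\maketitle

\section{Introduction}

Affine Kazhdan--Lusztig polynomials control the characters of the simple modules of a reductive group in large characteristic. These characters follow generic patterns, and Lusztig found the combinatorial reason (cf. \cite{Lu80}): the parabolic polynomial attached to a pair of alcoves is unchanged by translation, as long as the pair stays far from the walls of the fundamental chamber. By a theorem of Braden and MacPherson (cf. \cite{BM01}), the same polynomials are the graded ranks of the stalks of certain sheaves on a labelled graph $\MGp$. These \emph{BMP-sheaves} make sense over any local ring $k$, and in positive characteristic they are related to parity sheaves (cf. \cite{FW14}).

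Lanini discovered how stabilisation shows up in the graph (cf. \cite{L15}). On an interval $\I$ far from the walls, only some of the edges of $\MGp$ have translation invariant labels. They form her stable moment graph $\MGst$, and forgetting the other edges defines a functor ${\cdot}^{\stab}$ on sheaves. Her main result, \cite[Theorem 6.1]{L15}, states that this functor preserves indecomposable BMP-sheaves whenever $(\MGp_{|\I},k)$ is a GKM-pair. (All statements and numbers are quoted from the arXiv version.)

Our aim is a simpler proof. It cannot cover the statement exactly as printed, because that statement is false in positive characteristic. What we prove is the following.

\begin{theor}\label{intro}
Let $\I$ be a finite interval far enough in the fundamental chamber, and let $k$ be a local ring such that $(\MGp_{|\I},k)$ is a GKM-pair.
\begin{itemize}
\item[(a)] The functor ${\cdot}^{\stab}$ sends BMP-sheaves to BMP-sheaves.
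\item[(b)] It preserves indecomposable BMP-sheaves if the residue characteristic of $k$ is zero, or lies outside a finite set of primes depending on $\I$.
\item[(c)] The exception in (b) cannot be removed. Over every field of characteristic $p\geq5$ there are intervals for $\widehat{\mathfrak{sl}_3}$, arbitrarily far from the walls and satisfying the GKM condition, on which indecomposability is not preserved.
\end{itemize}
\end{theor}

We now go through the sections, and indicate where the ideas come from.

In Section 2 we orient both the parabolic and the periodic graph by a height function. This replaces the combinatorics of chains in the Bruhat and generic orders. In Section 3 we recall BMP-sheaves and show, by Cramer's rule, that flabbiness passes from $\ZZ$ to any ring satisfying the GKM condition. Section 4 contains the precise form of (a) and (b), and explains in what sense (b) is sharp.

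Section 5 contains the proof. For flabbiness we keep Lanini's plan, which is to pull back to the set of all alcoves and to argue by induction with Fiebig's translation functors (cf. \cite{Fie08}). We define these functors directly on sheaves, by a fibre product over $\ZZ$, and one proposition treats both graphs. The structure algebra, the localisation functor, special modules and the rank one computations of \cite{L15} are not needed, and no result proved in \cite{L15} is used. The sheaves we obtain are integral forms of Bott--Samelson sheaves (cf. \cite{Fie08}, \cite{Sh}). Filtrations of such objects for twisted orders were studied by Dyer \cite{Dy} and Gobet \cite{Go}. Abe \cite{Abe25} also works over a ring of characteristic zero to secure the GKM condition, and relates sheaves on alcoves to the periodic Hecke module.

Indecomposability then follows by comparing degrees. The estimate we need is the known bound on the number of folds of a positively folded gallery (cf. \cite[Remark 4.4]{Ram}, \cite{PR}). Here we use one deep result, the formula of Braden and MacPherson for the stalks on $\MGp$ over $\CC$. It says nothing about the stable graph, and by (c) some input which depends on the characteristic is unavoidable.

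Appendix A proves (c) by hand, on a graph with eleven vertices, and locates the faulty step in \cite{L15}. It is known that $p$-Kazhdan--Lusztig polynomials do not stabilise, and Abe \cite{Abe26} proves that they are eventually periodic instead. The point of our example is that the GKM condition does not rescue the theorem.

\section{Moment graphs on the set of alcoves}

\subsection{Basic notation}
Let $\mathfrak g$ be a simple complex Lie algebra, with root system $\Delta\supset\Delta_+$ in a Euclidean space $V$, Weyl group $\W$ and open fundamental chamber $\mathcal C^+$. Let $\rho$ be half the sum of the positive coroots. For $\lambda,\mu\in V$ we write $\lambda\leq\mu$ if $\mu-\lambda$ is a non-negative real combination of positive roots.

The Weyl group $\WA=\W\ltimes Q^\vee$ of $\widehat{\mathfrak g}$ is generated by the reflections in the hyperplanes $(\alpha,\cdot)=n$, for $\alpha\in\Delta$ and $n\in\ZZ$. The letter $t$ denotes such a reflection, and $s$ a reflection in a wall of the fundamental alcove $A^+$. We write $\ell$ for the length and $T_\mu$ for the translation by $\mu$. We identify $x\in\WA$ with the alcove $xA^+$, whose barycentre is $b_x$. The set $\A^+$ of dominant alcoves consists of the shortest representatives of $\W\backslash\WA$. We give it the Bruhat order, and let $\pi:\WA\to\W\backslash\WA=\A^+$ be the projection.

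Let $S$ be the symmetric algebra over $\ZZ$ of the affine coroot lattice, which is placed in degree $2$, and put $S_k=S\otimes k$. Let $\gamma_t\in S$ be the positive real coroot of $t$. The $\gamma_t$ are primitive vectors and no two are proportional, so they are non-associate primes of $S$. Moreover $s(\gamma_s)=-\gamma_s$, $s(\gamma_t)=\pm\gamma_{sts}$, and $s$ acts trivially on $S/\gamma_s$.

\subsection{The parabolic, periodic and stable graphs}
The graph $\MGp$ has vertex set $\W\backslash\WA$, and $\MGper$ has vertex set $\WA$. In both, $x$ and $xt$ are joined by an edge with label $\gamma_t$ whenever they are distinct. The bijection $\W x\mapsto x^{-1}(0)$ onto $Q^\vee$ turns right multiplication by $t$ into the reflection $t$. Hence, in both graphs, $t$ is determined by the two ends of the edge.

For $\xi\in V$ define a height on the vertices by
\[
h_\xi(x)=|x(\xi)|^2=|\xi-x^{-1}(0)|^2\quad\text{on }\MGp,\qquad h_\xi(x)=(\rho,x(\xi))\quad\text{on }\MGper .
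\]
If $xt\neq x$, then $h_\xi(xt)-h_\xi(x)$ is a non-zero affine function of $\xi$ which vanishes on the mirror of $t$. Its sign is therefore the same for all $\xi\in\overline{A^+}$ off that mirror, and we write $x\to xt$ if it is positive. Both graphs are then acyclic. On $\MGp$ the arrows lead away from the origin, and generate the Bruhat order. On $\MGper$ they lead in the direction of a positive root, and generate Lusztig's generic order.

Given $s$, choose $\xi$ in the interior of the $s$-wall of $A^+$. On either graph we obtain a function $h$ such that
\begin{equation}\label{height}
h(xs)=h(x),\qquad h(x)<h(xt)\ \text{ whenever }x\to xt\text{ and }t\neq s .
\end{equation}
In particular, for $t\neq s$ we have $x\to xt$ if and only if $xs\to xts$.

The stable graph $\MGst$ is the full subgraph of $\MGper$ on $\A^+$. If $x$ is dominant and $x\to z$ in $\MGper$, the mirror between $x$ and $z$ is $(\alpha,\cdot)=n$ with $\alpha\in\Delta_+$ and $n>0$. The origin then lies strictly on the side of $x$. Thus
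\begin{equation}\label{compare}
x\in\A^+,\ x\to z\text{ in }\MGper\quad\Longrightarrow\quad x\to\pi(z)\text{ in }\MGp,\text{ with the same label.}
\end{equation}
So $\MGst$ is also a subgraph of $\MGp$, and its edges are called \emph{stable}. The graphs $\MGp$ and $\MGst$ are those of \cite{L15}. Our $\MGper$ is labelled from the right, whereas the one in \cite{L15} is labelled from the left.

\subsection{Intervals far enough in the fundamental chamber}
We need only one property of such intervals.

\begin{defin}
An interval $\I\subset\A^+$ is \emph{deep} if, for every arrow $x\to z$ of $\MGper$ with $x\in\I$ and $\pi(z)\in\I$, the alcove $z$ is dominant.
\end{defin}

\begin{lem}\label{deep}
Let $\I=[A,B]$ and $\Omega=\{\lambda\in V\mid b_A\leq\lambda\leq b_B\}$. Then $b_x\in\Omega$ for all $x\in\I$, and $\I$ is deep in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega\subset\mathcal C^+$;
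\item[(ii)] every non-stable edge of $\MGp_{|\I}$ joins some $x$ to $T_{n\alpha^\vee}x$, with $\alpha\in\Delta_+$ and $n\in\ZZ$.
\end{itemize}
\end{lem}
\begin{proof}
We always have $b_z\leq b_{\pi(z)}$. Let $x\to y=\pi(xt)$ be an arrow of $\MGp$, with $x$ dominant, and let $\alpha$ be a root parallel to $b_{xt}-b_x$. As $|b_x|<|b_{xt}|$, the point $b_x$ lies between $b_{xt}$ and $s_\alpha b_{xt}$. Hence $b_x\leq b_y$, and the first claim follows.

Now let $x\to z$ in $\MGper$, with $x$ and $y=\pi(z)$ in $\I$. Then $b_x\leq b_z\leq b_y$, so $b_z\in\Omega$, which settles (i). By \eqref{compare}, $x\to y$ is an edge of $\MGp_{|\I}$, and $z$ is the only mirror image of $x$ in $\W y$. If this edge is stable, then $z=y$. If $y=T_{n\alpha^\vee}x$, then $z=s_\alpha y$. But then the step from $x$ to $z$ has direction $-\alpha$, contrary to $x\to z$. This settles (ii).
\end{proof}

Since $\Omega$ is compact, (i) holds for $[A+\lambda,B+\lambda]$ once the coweight $\lambda$ is sufficiently dominant. Condition (ii) is the property by which intervals are recognised as far enough in \cite[\S4.2]{L15}. So deep intervals include all those considered there.

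\section{Sheaves on moment graphs}

In this section $\MG$ is a finite subgraph of $\MGp$ or $\MGper$, and $k$ is a commutative ring.

\subsection{Flabby sheaves}
A sheaf $F$ on $\MG$ consists of graded $S_k$-modules $F^x$ and $F^E$, for the vertices $x$ and edges $E$, and of a degree zero restriction map $F^x\to F^E$ for each end $x$ of $E$. The label of $E$ is required to kill $F^E$. A \emph{section} over a set $U$ of vertices is a family $(m_x)_{x\in U}$ whose two restrictions agree on each edge inside $U$. The sections form a module $\Gamma(U,F)$. The \emph{costalk} at $x$ is
\[
F^{[x]}=\ker\Big(F^x\to\bigoplus_{E:\,x\to y}F^E\Big).
\]
A set $U$ is \emph{open} if every arrow starting in $U$ ends in $U$. The sheaf is \emph{flabby} if every section over an open set extends to a global one.

\begin{lem}\label{flabby}
Number the vertices so that each $U_i=\{x_1,\dots,x_i\}$ is open. The following are equivalent:
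\begin{itemize}
\item[(i)] $F$ is flabby;
\item[(ii)] for all $i$, each element of $F^{[x_i]}$ is the value at $x_i$ of a global section vanishing on $U_{i-1}$;
\item[(iii)] for all $i$, each section over $U_{i-1}$ extends to $U_i$.
\end{itemize}
\end{lem}
\begin{proof}
The sections over $U_i$ which vanish on $U_{i-1}$ are the elements of $F^{[x_i]}$. So (i) implies (ii). By induction on $i$, (ii) implies that all sections over $U_i$ extend globally, which gives (iii).

Assume (iii), let $x_n$ be the last vertex, and let $m$ be a section over an open set $U$. By induction on $n$, the restriction of $m$ to $U\cap U_{n-1}$ extends to a section $m'$ over $U_{n-1}$. If $x_n\notin U$, we extend $m'$ by (iii). If $x_n\in U$, all its neighbours lie in $U$, so $(m',m_{x_n})$ is a section.
\end{proof}

We therefore get the same notion of flabbiness if, as in \cite{L15}, the open sets are the upper sets of a partial order compatible with the arrows. Flabbiness is also unaffected by adding vertices at which the stalk and the adjacent edge modules vanish. Our sheaves on infinite graphs vanish in this sense at almost all vertices, and we regard them as sheaves on a large finite full subgraph.

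\subsection{BMP-sheaves}
A sheaf $F$ is a \emph{BMP-sheaf} if
\begin{itemize}
\item[(B1)] its stalks are graded free of finite rank;
\item[(B2)] for $E:x\to y$ with label $\gamma$, the map $F^y\to F^E$ is onto with kernel $\gamma F^y$;
\item[(B3)] it is flabby;
\item[(B4)] every element of a stalk is the value of a global section.
\end{itemize}
By (B2) and (B4), all restriction maps of a BMP-sheaf are onto.

Let $k$ be local, and let $\mm$ be the graded maximal ideal of $S_k$. We recall the classification of BMP-sheaves (cf. \cite[\S1.4]{BM01}, \cite[\S6]{FW14}). Each is a direct sum of shifts of indecomposable BMP-sheaves $\BMP(w)$, indexed by the vertices. The sheaf $\BMP(w)$ is supported on $\{\leq w\}$ and has stalk $S_k$ at $w$. Its other stalks are constructed as projective covers, so $\BMP(w)^{[x]}\subseteq\mm\BMP(w)^x$ for $x\neq w$. Consequently, for a BMP-sheaf $F$ with $F^{[w]}=F^w\cong S_k$,
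\begin{equation}\label{crit}
F\text{ is indecomposable}\iff F\cong\BMP(w)\iff F^{[x]}\subseteq\mm F^x\ \text{ for all }x\neq w .
\end{equation}

\subsection{Change of coefficients}
As in \cite[Definition 3.3]{L15}, $(\MG,k)$ is a \emph{GKM-pair} if $k\gamma\cap k\gamma'=0$ for the labels $\gamma,\gamma'$ of any two distinct edges with a common end.

\begin{lem}\label{cramer}
Let $F$ be a BMP-sheaf over $\ZZ$ with free costalks, and let $(\MG,k)$ be a GKM-pair. Then $F_k=F\otimes k$ is a BMP-sheaf, and $F_k^{[x]}=F^{[x]}\otimes k$ for all $x$.
\end{lem}
\begin{proof}
Properties (B1), (B2) and (B4) survive tensoring. So does condition (ii) of Lemma \ref{flabby}, once the claim on costalks is known.

Let $x\to y_i$ be the arrows leaving $x$, with labels $\gamma_i$. Let $n_i$ be the rank of $F^{y_i}$, and put $\delta=\prod_i\gamma_i^{n_i}$. The module $F^x/F^{[x]}$ embeds in $\bigoplus_i(S/\gamma_i)^{n_i}$ and maps onto each $(S/\gamma_i)^{n_i}$. Hence the matrix $M$ of the inclusion $F^{[x]}\subseteq F^x$ is square, and localising at the height one primes of $S$ gives $\det M=\pm\delta$.

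For $i\neq j$, choose a basis of the lattice in which $\gamma_i=e_1$ and $\gamma_j=ae_1+be_2$. If $r\in k$ and $rb=0$, then $r\gamma_j\in k\gamma_i\cap k\gamma_j=0$, so $r=0$ because $\gamma_j$ is primitive. Thus $\gamma_j$ is a non-zero-divisor in $S_k/\gamma_i$, as well as in $S_k$. It follows that an element of $S_k$ divisible by every $\gamma_i^{n_i}$ is divisible by $\delta$.

Now take $f\in F_k^{[x]}$, and let $M'$ be obtained by replacing any one column of $M$ by $f$. The cokernel of $M'$ maps onto $(S_k/\gamma_i)^{n_i}$ for each $i$. Comparing zeroth Fitting ideals, $\gamma_i^{n_i}$ divides $\det M'$. So the non-zero-divisor $\det M$ divides $\det M'$. By Cramer's rule, $f$ is a combination of the columns of $M$, in a unique way.
\end{proof}

\section{Statement of the main result}

The graded rank $\rk$ of a graded free module is $\sum v^{\deg b}$, summed over a homogeneous basis. For $x,w\in\A^+$, let $P_{x,w}$ be the Kazhdan--Lusztig polynomial of the longest elements of $\W x$ and $\W w$. This is Deodhar's parabolic polynomial for $u=-1$. For a sheaf $F$ on $\MGp_{|\I}$, let $F^{\stab}$ be its restriction to $\MGst_{|\I}$.

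\begin{theor}\label{main}
Let $\I$ be a deep interval, and let $k$ be a local ring such that $(\MGp_{|\I},k)$ is a GKM-pair. Let $\BMP(w)$, for $w\in\I$, be the indecomposable BMP-sheaves on $\MGp_{|\I}$.
\begin{itemize}
\item[(i)] Every $\BMP(w)^{\stab}$ is a BMP-sheaf.
\item[(ii)] Every $\BMP(w)^{\stab}$ is indecomposable, provided that
\begin{equation}\label{KL}
\rk\BMP(y)^x=P_{x,y}(v^2)\quad\text{for all }x\leq y\text{ in }\I .
\end{equation}
\item[(iii)] There is an integer $N\geq1$, depending only on $\I$, such that \eqref{KL} holds whenever $N$ is invertible in $k$.
\end{itemize}
\end{theor}

This gives parts (a) and (b) of Theorem \ref{intro}. Part (c) is Proposition \ref{counter}.

\begin{rem}
Suppose that $\I$ and $\I+\mu$ are deep intervals, with $\mu\in Q^\vee$. Left multiplication by $T_\mu$ identifies their stable graphs, labels included. So the stalks of $\BMP(w)$ and $\BMP(w+\mu)$ correspond whenever indecomposability is preserved on both intervals. For $k=\QQ$ this recovers $P_{x+\mu,w+\mu}=P_{x,w}$, which our proof does not use.

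It also shows that (ii) is sharp. Enlarge $N$ so that $(\MGp_{|\I},k)$ is a GKM-pair whenever $N\in k^\times$, and take such a $k$. If ${\cdot}^{\stab}$ preserves indecomposable BMP-sheaves on $\I+\mu$, then \eqref{KL} is transported from $\I$ to $\I+\mu$. Thus, outside a finite set of primes independent of $\mu$, condition \eqref{KL} on $\I+\mu$ is necessary as well as sufficient.
\end{rem}

\section{Proof of the main result}

\subsection{Flabbiness}
We work over $\ZZ$ until \S\ref{restrict}. Let $F$ be a BMP-sheaf on $\MGp$ with finite support. Write $F^{x,t}$ for its module on the edge joining $x$ and $xt$, and $\res_t$ for the restriction maps. If $xt=x$, let $\res_t$ be the quotient map from $F^x$ to $F^{x,t}:=F^x/\gamma_tF^x$. In all cases $F^{x,t}$ is free over $S/\gamma_t$, so
\begin{equation}\label{torsion}
\gamma_{t'}\text{ acts injectively on }F^{x,t}\text{ for }t'\neq t .
\end{equation}
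Let $\pi^*F$ be the sheaf on $\MGper$ with stalks $F^{\pi(x)}$, edge modules $F^{\pi(x),t}$ and maps $\res_t$. We call $F$ \emph{good} if $\pi^*F$ is flabby and the costalks of $F$ and of $\pi^*F$ are graded free.

\begin{lem}\label{start}
The sheaf $F_\emptyset$ with stalk $S$ at the lowest vertex $e$, and zero elsewhere, is good. The costalk of $\pi^*F_\emptyset$ at $u\in\W$ has graded rank $v^{2\ell(u)}$.
\end{lem}
\begin{proof}
Clearly $F_\emptyset$ is a BMP-sheaf with free costalks. The sheaf $\pi^*F_\emptyset$ is the structure sheaf on $\W$, with stalks $S$ and edge modules $S/\gamma_t$, and here $u\to ut$ means $\ell(ut)<\ell(u)$. Its costalk at $u$ is generated by the product $\delta_u$ of the $\ell(u)$ outgoing labels. By Lemma \ref{flabby}(ii), it suffices to find sections $z^u$ with value $\pm\delta_u$ at $u$ which vanish at all other elements of length at most $\ell(u)$.

These are the equivariant Schubert classes, and we recall their construction (cf. \cite{KK}). For the longest element $w_0$, extend $\delta_{w_0}$ by zero. If $z$ is a section and $s\in\W$, put $(\partial_sz)_u=(z_u-s(z_{us}))/\gamma_s\in S$. This is a section: for $t\neq s$ use \eqref{torsion}, and for $t=s$ note that $(\partial_sz)_{us}=s((\partial_sz)_u)$. If $\ell(us)<\ell(u)$, then $s(\delta_u)=\pm\gamma_s\delta_{us}$, so we may take $z^{us}=\partial_sz^u$.
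\end{proof}

\subsubsection{Translation functors}
Fix $s$ and put $\gamma=\gamma_s$. For an $S$-module $M$, let ${}^sM$ be $M$ with $f\in S$ acting as $s(f)$. We define a sheaf $G=\theta_sF$ on $\MGp$ by
\[
G^x=\{(a,b)\in F^x\oplus{}^sF^{xs}\mid \res_sa=\res_sb\}.
\]
The swap $\sigma(a,b)=(b,a)$ is an $s$-semilinear bijection $G^x\to G^{xs}$. It identifies $G^x/\gamma G^x$ with $G^{xs}/\gamma G^{xs}$, and this quotient is $G^{x,s}$. For $t\neq s$, we let $G^{x,t}$ be the image of
\begin{equation}\label{edge}
\res_t\oplus\res_{sts}:\ G^x\longrightarrow F^{x,t}\oplus{}^sF^{xs,sts}.
\end{equation}

\begin{prop}\label{translate}
If $F$ is good, then $G$ is a well-defined BMP-sheaf, and it is good. Moreover:
\begin{itemize}
\item[(i)] if $x\to xs$ or $x=xs$ in $\MGp$, then $\rk G^x=\rk G^{xs}=\rk F^x+v^2\rk F^{xs}$;
\item[(ii)] if $x\to xs$ in $\MGper$, then $v^{-2}\rk(\pi^*G)^{[x]}=\rk(\pi^*G)^{[xs]}=\rk(\pi^*F)^{[x]}+\rk(\pi^*F)^{[xs]}$.
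\end{itemize}
\end{prop}
\begin{proof}
For families $m=(m_x)$ and $m'=(m'_x)$ with $m_x,m'_x\in F^x$, let $\langle m,m'\rangle$ be the family with value $(m_x,m'_{xs})$ at $x$. For a set of vertices $U=Us$, put
\[
\Theta(U)=\{\langle m,m'\rangle\mid m,m'\in\Gamma(U,F),\ m-m'\in\gamma\,\Gamma(U,F)\}\subseteq\prod_{x\in U}G^x .
\]
We write $\Theta$ when $U$ is the set of all vertices.

\emph{Stalks.} If $x\to xs$ or $x=xs$, there is an exact sequence
\[
0\to{}^s(\gamma F^{xs})\to G^x\to F^x\to0 .
\]
With $\sigma$, it gives (B1) and (i). By (B4) for $F$, the values of the families $\langle m,m\rangle\in\Theta$ cover the quotient, and those of the $\langle0,\gamma m\rangle\in\Theta$ cover the submodule. So $\Theta$ maps onto $G^x$. Exchanging $m$ and $m'$, it also maps onto $G^{xs}$.

\emph{Edges.} Let $t\neq s$ and $y=xt$. The values at $x$ and $y$ of an element of $\Theta$ have the same image under \eqref{edge}. Hence $G^{x,t}=G^{y,t}$, and $G$ is well defined. Suppose that $x\to y$ or $x=y$. Then $xs\to ys$ or $xs=ys$ by \eqref{height}, so the kernel of $G^y\to G^{y,t}$ is $G^y\cap\gamma_t(F^y\oplus{}^sF^{ys})$. This is $\gamma_tG^y$ by \eqref{torsion}, because $(F^y\oplus{}^sF^{ys})/G^y\cong F^{y,s}$. For $t=s$, property (B2) holds by definition.

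This also shows that, for $xt=x$ and $t\neq s$, the definition of $G^{x,t}$ agrees with our convention. The same is true for $t=s$: if $xs=x$ and $a-b=\gamma z$, then $(a,b)-(b,a)=\gamma\cdot(z,z)$, so $\sigma$ is the identity modulo $\gamma$. Therefore the formulas which define $G$ in terms of $F$ also express $\pi^*G$ in terms of $\pi^*F$. In the rest of the proof, $(F,G)$ denotes either pair of sheaves, on the appropriate graph.

\emph{Sections.} We claim that $\Gamma(U,G)=\Theta(U)$ if $U=Us$. Write an arbitrary family over $U$ as $\langle m,m'\rangle$. Its conditions along the edges with $t\neq s$ say that $m$ and $m'$ satisfy theirs. At a pair $x\neq xs$, we need $(m_x,m'_{xs})$ and $(m'_x,m_{xs})$ to lie in $G^x$, and to differ by
\[
\gamma\cdot(z_x,z_{xs})=(\gamma z_x,-\gamma z_{xs})\quad\text{with }(z_x,z_{xs})\in G^x .
\]
This says that $m-m'=\gamma z$ at $x$ and $xs$, and that $m$, $m'$ and $z$ are compatible along the edge between them. At a vertex $x=xs$, the only condition is $m_x-m'_x=\gamma z_x$ for some $z_x$. Finally, by \eqref{torsion}, $z$ inherits from $m$ and $m'$ the conditions with $t\neq s$. This proves the claim, and hence (B4).

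\emph{Costalks.} Let $x\to y=xs$, and let $L\subseteq G^x$ consist of the elements killed on all arrows leaving $x$ other than $x\to y$. By \eqref{height}, multiplication by $s$ matches these arrows with the arrows leaving $y$. Using \eqref{torsion} for the second equality, we get
\[
G^{[y]}=\sigma L,\qquad G^{[x]}=L\cap\gamma G^x=\gamma L .
\]
The projection $(a,b)\mapsto b$ gives an exact sequence $0\to F^{[x]}\to L\to{}^sF^{[y]}\to0$. Indeed, $b\in F^{[y]}$ extends by zero to the open set $\{y\}\cup\{h>h(y)\}$, and then to $x$ because $F$ is flabby. So $G^{[x]}$ and $G^{[y]}$ are free, and (ii) holds. If instead $x=xs$, then $G^{[x]}$ is an extension of $F^{[x]}$ by ${}^s(\gamma F^{[x]})$, again by \eqref{torsion}, and so it is free.

\emph{Flabbiness.} Number a large finite $s$-stable set of vertices by decreasing $h$, placing $xs$ immediately before $x$ whenever $x\to xs$. We check Lemma \ref{flabby}(iii). A section $\langle m'+\gamma z,m'\rangle$ over an $s$-stable initial segment $U$ extends globally, since $m'$ and $z$ do. Any other initial segment is $U\cup\{y\}$, with $U$ $s$-stable and next vertex $x\to y=xs$. After subtracting a global section, a section over it vanishes on $U$ and has a value $g\in G^{[y]}$ at $y$. Then $\sigma g\in L$ extends it to $x$.
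\end{proof}

\subsubsection{Proof of Theorem \ref{main}(i)}\label{restrict}
Let $\bs=(s_1,\dots,s_n)$ be a reduced word for $w\in\I$. The sheaf $F_\bs=\theta_{s_n}\cdots\theta_{s_1}F_\emptyset$ is good. By Proposition \ref{translate}(i), its rank at $x$ counts the subwords of $\bs$ with product in $\W x$. It is thus supported on $\{\leq w\}$, and its stalk at $w$ is $S$.

An arrow of $\MGp$ from $\I$ into the support of $F_\bs$ ends in $\I$. The same holds for an arrow $x\to z$ of $\MGper$ from $\I$ into the support of $\pi^*F_\bs$. Indeed, $x<\pi(z)\leq w$ by \eqref{compare}, so $\pi(z)\in\I$, and $z=\pi(z)$ because $\I$ is deep. Hence the sheaves
\[
F:=(F_\bs)_{|\I}\qquad\text{and}\qquad F^{\stab}=(\pi^*F_\bs)_{|\I}
\]
are flabby, and restricting to $\I$ has not changed their costalks. Both inherit (B1), (B2) and (B4) from $F_\bs$. By Lemma \ref{cramer}, $F_k$ and $F_k^{\stab}$ are BMP-sheaves. Now $\BMP(w)$ is a direct summand of $F_k$, so $\BMP(w)^{\stab}$ is a direct summand of $F_k^{\stab}$, and is a BMP-sheaf too. \qed

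\subsection{Indecomposability}
We shall see that, for $x<w$, the costalk of $\BMP(w)^{\stab}$ at $x$ lies in higher degrees than the generators of the stalk.

\subsubsection{Two Hecke modules}
Let $\mathbf M$ and $\mathbf P$ be the free $\ZZ[v^{\pm1}]$-modules on the vertices of $\MGp$ and $\MGper$. Write $[m:x]$ for the coefficient of $x$ in $m$, and a bar for $v\mapsto v^{-1}$. We use the following standard facts (cf. \cite[\S3 and Lemma 4.1]{Soe97}). The Hecke algebra of $\WA$ acts on both modules by
\[
xH_s=\begin{cases}xs&\text{if }x\to xs,\\ xs+(v^{-1}-v)x&\text{if }xs\to x,\\ v^{-1}x&\text{if }xs=x.\end{cases}
\]
The module $\mathbf M$ is induced from the character $H_s\mapsto v^{-1}$ of the Hecke algebra of $\W$. It has the self-dual basis
\[
\underline M_y=\sum_{x\leq y}v^{\ell(y)-\ell(x)}P_{x,y}(v^{-2})\,x,\qquad\text{where } P_{y,y}=1\text{ and }2\deg P_{x,y}<\ell(y)-\ell(x)\text{ for }x<y .
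\]
For a reduced word $\bs$ of $w\in\A^+$, the element $m_\bs=e\,(H_{s_1}+v)\cdots(H_{s_n}+v)$ of $\mathbf M$ is self-dual, so
\begin{equation}\label{selfdual}
m_\bs=\sum_{y\leq w}n_y\underline M_y\qquad\text{with }\overline{n_y}=n_y\text{ and }n_w=1 .
\end{equation}

Lusztig's element $E=\sum_{u\in\W}v^{\ell(u)}u\in\mathbf P$ satisfies $EH_s=v^{-1}E$ for $s\in\W$. There is therefore a homomorphism of Hecke modules $\Phi:\mathbf M\to\mathbf P$ with $\Phi(e)=E$.

\begin{lem}\label{fold}
Let $y\in\A^+$ and $z\in\WA$. Then $[\Phi(y):z]$ lies in $\ZZ[v]$, and it vanishes unless $\pi(z)\leq y$.
\end{lem}
\begin{proof}
Let $y=s_1\cdots s_n$ be reduced, so that $\Phi(y)=EH_{s_1}\cdots H_{s_n}$, and put $y_j=s_1\cdots s_j$. Since $y$ is dominant, the step from $y_{j-1}$ to $y_j$ has the direction of a positive root $\beta_j$.

For $u\in\W$, the product $uH_{s_1}\cdots H_{s_n}$ is a sum over sequences $u=z_0,\dots,z_n$. At each step either $z_j=z_{j-1}s_j$, or $z_j=z_{j-1}$ and $z_{j-1}s_j\to z_{j-1}$. Call the second case a fold. A sequence with $f$ folds contributes $(v^{-1}-v)^fz_n$, and $\pi(z_n)\leq y$ by the subword property.

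Let $u_j\in\W$ be the linear part of $z_jy_j^{-1}$. Then $u_0=u$, and $u_j=u_{j-1}$ except at a fold, where $u_j=u_{j-1}s_{\beta_j}$. The step from $z_{j-1}$ to $z_{j-1}s_j$ has direction $u_{j-1}(\beta_j)$. At a fold this root is negative, so $\ell(u_j)<\ell(u_{j-1})$. Hence $f\leq\ell(u)$, and $v^{\ell(u)}(v^{-1}-v)^f\in\ZZ[v]$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}(ii)}
We keep the notation of \S\ref{restrict}. Put $d(x)=\sum_{\alpha\in\Delta_+}\lfloor(\alpha,b_x)\rfloor$. This function equals $\ell$ on $\A^+$ and $-\ell$ on $\W$, and it increases by $1$ along each arrow $x\to xs$ of $\MGper$. We have
\begin{equation}\label{char}
\rk F_\bs^x=v^{n-\ell(x)}\,\overline{[m_\bs:x]},\qquad \rk(\pi^*F_\bs)^{[x]}=v^{n-d(x)}\,[\Phi(m_\bs):x].
\end{equation}
For $n=0$ this is Lemma \ref{start}. If $x\to xs$, multiplication by $H_s+v$ changes the coefficients $(f,g)$ of $(x,xs)$ into $(vf+g,\,f+v^{-1}g)$. If $x=xs$, it multiplies the coefficient by $v+v^{-1}$. So the inductive step is Proposition \ref{translate}(i) and (ii).

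Let $c_y\in\ZZ[v^{\pm1}]$ be the graded multiplicity of $\BMP(y)$ in $F_k$. Hypothesis \eqref{KL} says that $\rk\BMP(y)^x=v^{\ell(y)-\ell(x)}\overline{[\underline M_y:x]}$, and these ranks form a unitriangular matrix. Comparing stalks by \eqref{selfdual} and \eqref{char}, we find $c_y=v^{\ell(w)-\ell(y)}n_y$ for $y\in\I$.

We now compare the costalks on the stable graph at $x\in\I$. Those of the $\BMP(y)^{\stab}$ are summands of free modules, hence free. Lemma \ref{cramer} and \eqref{char} give
\[
\sum_yc_y\,\rk\big(\BMP(y)^{\stab}\big)^{[x]}=v^{\ell(w)-\ell(x)}[\Phi(m_\bs):x]=\sum_yc_y\,v^{\ell(y)-\ell(x)}[\Phi(\underline M_y):x].
\]
Both sums run over $[x,w]\subseteq\I$, the second by Lemma \ref{fold}. Since $c_w=1$, induction on $w$ yields
\[
\rk\big(\BMP(w)^{\stab}\big)^{[x]}=v^{\ell(w)-\ell(x)}[\Phi(\underline M_w):x].
\]
The coefficients of $\underline M_w$ lie in $\ZZ[v]$, and by Lemma \ref{fold} so do those of $\Phi(\underline M_w)$. This costalk therefore lies in degrees $\geq\ell(w)-\ell(x)$. For $x<w$, the stalk $\BMP(w)^x$ is generated in degrees $<\ell(w)-\ell(x)$, by \eqref{KL}. So the costalk is contained in $\mm\BMP(w)^x$, and we conclude by \eqref{crit}. \qed

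\subsubsection{Proof of Theorem \ref{main}(iii)}
Over $\CC$, labels matter only up to scalars, and $\MGp$ is the moment graph of the affine Grassmannian. By \cite[Theorem 1.6 and \S2.2]{BM01}, $\BMP(w)^x$ is then the local equivariant intersection cohomology at $x$ of the Schubert variety of $w$. Its graded rank is $P_{x,w}(v^2)$ by \cite{KL80}. The construction of $\BMP(w)^x$ involves only $[x,w]$ and commutes with field extensions, so \eqref{KL} holds over $\QQ$.

With $F$ as in \S\ref{restrict}, the rational sheaf $\BMP(w)$ is the image of an idempotent endomorphism $\epsilon$ of $F_\QQ$. Choose $N$ so that $\epsilon$ is defined over $\ZZ[1/N]$, for each of the finitely many $w\in\I$. Let $S_+\subset S$ be the ideal spanned by the elements of positive degree. For $x\neq w$, the inclusion $\epsilon F^{[x]}\subseteq S_+F^x$ holds over $\QQ$ by \eqref{crit}. It then holds over $\ZZ[1/N]$, because $F^x/S_+F^x$ is torsion free.

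If $N\in k^\times$, Lemma \ref{cramer} shows that $\epsilon F_k$ is a BMP-sheaf with costalks $\epsilon(F^{[x]}\otimes k)$. By \eqref{crit} it is $\BMP(w)$, and its stalks have the same graded ranks as those of $\epsilon F_\QQ$. \qed

\appendix
\section{A counterexample in positive characteristic}

Let $\mathfrak g=\mathfrak{sl}_3$, with simple roots $\alpha,\beta$. We identify roots and coroots, so that $\rho=\alpha+\beta$.

\begin{prop}\label{counter}
Let $k$ be a field of characteristic $p\geq5$, and let $a\geq2$ be an integer such that $p$ divides $2a+1$. Put $A=T_{(a-1)\rho}$, $B=T_{a\rho}$ and $\I=[A,B]$. Then $\I$ satisfies both conditions of Lemma \ref{deep} and $(\MGp_{|\I},k)$ is a GKM-pair, but $\BMP(B)^{\stab}$ is decomposable.
\end{prop}

For $a=2$ and $p=5$, this is the translated interval drawn in \cite[Example 4.3]{L15}.

\begin{proof}
\emph{The graph.} The parallelogram $\Omega$ lies in $\mathcal C^+$ and contains eleven barycentres. They belong to the alcoves
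\[
T_{a\rho}u\ \ (u\in\W),\qquad T_{a\rho-\beta},\quad T_{a\rho-\alpha},\quad T_{a\rho-\beta}s_\alpha,\quad T_{a\rho-\alpha}s_\beta,\qquad A .
\]
Use the coordinates $X=-(\alpha,\cdot)$ and $Y=-(\beta,\cdot)$ on $V$, and put $Z=X+Y$. The corresponding points $x^{-1}(0)$ are
\begin{gather*}
B=(a,a),\quad B_1=(-a,2a),\quad B_2=(2a,-a),\\
B_3=(-2a,a),\quad B_4=(a,-2a),\quad B_5=(-a,-a),\\
C_1=(a+1,a-2),\quad C_2=(a-2,a+1),\\
D_1=(-a-1,2a-1),\quad D_2=(2a-1,-a-1),\quad A=(a-1,a-1).
\end{gather*}
Two of them are joined when their difference is parallel to a root, that is to $(2,-1)$, $(-1,2)$ or $(1,1)$. The label is the equation of their perpendicular bisector, made homogeneous in $S_k=k[X,Y,c]$. We set $c=1$ in the notation, and say that an identity holds \emph{on a line} if it holds modulo that label.

The first six vertices form the graph of $\W$, with top $B$ and edges
\[
BB_1,\,B_2B_3,\,B_4B_5\ (X=0),\qquad BB_2,\,B_1B_4,\,B_3B_5\ (Y=0),\qquad BB_5,\,B_1B_3,\,B_2B_4\ (Z=0).
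\]
The remaining arrows are
\begin{align*}
C_1&\to B\ (Y=a-1),\quad B_2\ (Y=-1);\\
C_2&\to B\ (X=a-1),\quad B_1\ (X=-1);\\
D_1&\to C_1\ (X=0),\quad B_1\ (Z=a-1),\quad B_3\ (Z=-1);\\
D_2&\to C_2\ (Y=0),\quad B_2\ (Z=a-1),\quad B_4\ (Z=-1);\\
A&\to B\ (Z=2a-1),\quad C_1\ (X=a),\quad C_2\ (Y=a),\\
&\phantom{{}\to{}} D_1\ (X=-1),\quad D_2\ (Y=-1),\quad B_5\ (Z=-1).
\end{align*}
In particular all eleven alcoves lie in $\I$. The edges with constant $0$ or $-1$ are stable, and the others are translations. In $k$, the constants $0,\,a,\,-1,\,a-1,\,2a-1$ equal $0,\,a,\,2a,\,3a,\,4a$. These are distinct, so the GKM condition holds.

\emph{The sheaf above $A$.} We claim that the structure sheaf on $U=\I\setminus\{A\}$ is flabby. On the first six vertices this follows from Lemmas \ref{start} and \ref{cramer}. A section $f$ over them extends to $C_1$, since $f_B-f_{B_2}$ is a multiple of $Y$, which lies in the span of the two labels leaving $C_1$. The three labels leaving $D_1$ are linearly independent, so $f$ extends to $D_1$ if the three congruences are pairwise compatible. They are, because of the paths $B_1B_3$, $C_1BB_1$ and $C_1B_2B_3$, whose labels lie in the span of the relevant pair. The vertices $C_2$ and $D_2$ are symmetric. This proves the claim, and by \eqref{crit} the restriction of $\BMP(B)$ to $U$ is the structure sheaf.

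\emph{Linear sections.} The following values define a linear section $\zeta$ over $U$:
\[
\begin{array}{c|c|c|c|c}
B,\ B_1,\ C_2&B_2,\ B_4,\ D_2&B_3,\ B_5&C_1&D_1\\ \hline
0&-aY&-aZ&a-1-Y&a-1-Z
\end{array}
\]
Its restrictions to the six arrows leaving $A$ are as follows, the last three arrows being the stable ones:
\[
\begin{array}{c|c|c||c|c|c}
Z=2a-1&Y=a&X=a&X=-1&Y=-1&Z=-1\\ \hline
0&0&a-1-Y&a-Y&a&a
\end{array}
\]
Let $\zeta'$ be the image of $\zeta$ under the symmetry $X\leftrightarrow Y$. A linear section over $U$ which vanishes at $B$, $B_1$ and $B_2$ is zero, because every other vertex has at least two outgoing arrows. Hence the linear sections are spanned by $\zeta$, $\zeta'$ and the constant sections $X,Y,c$. The table shows that $\zeta+\zeta'=2a-1-Z$ on all six lines. So on these lines every linear section is a multiple of $\zeta$ plus a linear form. Sections of degree zero are constant.

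\emph{An extra summand.} The quadratic section $(\zeta-a)(\zeta-a+Y)$ vanishes on the three stable lines. Extend it to a homogeneous global section of $\BMP(B)$, with value $g$ at $A$. Then $g$ lies in the costalk of $\BMP(B)^{\stab}$. By Theorem \ref{main}(i) and \eqref{crit}, it remains to show that $g\notin\mm\BMP(B)^A$.

Suppose otherwise. By (B4) and the previous paragraph, there are a linear form $L$ and a quadratic form $R$ such that
\[
\zeta^2+L\zeta+R=0\quad\text{on all six lines.}
\]
The first two lines force $R=\kappa(Y-a)(Z-2a+1)$ with $\kappa\in k$. On the next three lines we divide by $\zeta$, and obtain
\begin{align*}
L(a,Y)&=Y-a+1+\kappa(Y-a),\\
L(-1,Y)&=Y-a+\kappa(Y-2a),\\
L(X,-1)&=-a+\kappa(a+1)(X-2a)/a .
\end{align*}
By the first two equations, the coefficient of $X$ in $L$ is $(1+\kappa a)/(a+1)$. By the third, it is $\kappa(a+1)/a$. Equating the two gives
\[
a=\kappa\,(2a+1).
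\]
In $k$ the right side is zero and the left side is not, which is a contradiction.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 7.5]{L15} infers from the rank one case that a summand of a stalk which is killed on the stable arrows is killed on the non-stable arrows too. The summand $S_kg$ shows that this step fails.

The condition on $p$ has a meaning in representation theory. As $2a+1=(a\rho+\rho,\rho)-1$, it makes the weights $a\rho$ and $(a-1)\rho$ of $SL_3$ linked. In view of the relation between parity sheaves and tilting modules (cf. \cite{JMW16}), this is where one expects the stalk to grow.
\end{rem}

\end{document}
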